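\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sch}{\mathcal S}
\newcommand{\bS}{\mathbf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\operatorname{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\eps}{\epsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}

\title[The Polishchuk--Schwarz equivalence]{A short proof of the
Polishchuk--Schwarz equivalence for noncommutative two-tori}
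\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Polishchuk and Schwarz that
identifies the derived category of standard holomorphic bundles on a
noncommutative two-torus with the category of stable objects in the derived
category of an elliptic curve. The complexes of morphisms are compared one
term at a time. A partial Fourier transform reduces this comparison to the
creation and annihilation operators on the line.
\end{abstract}

\maketitle

\centerline{\sc Introduction}

\bigskip

In this paper we reprove the main result of Polishchuk and Schwarz
\cite[Theorem 3.8]{PS}. Let $A$ be the algebra of smooth functions on the
noncommutative torus $T_{\theta}$, with the complex structure given by
$\tau$, and let $X=\C/(\Z+\tau\Z)$. To a holomorphic bundle $E$ on
$T_\theta$ they attach a two-term complex $\bS(E)=(E_X\to E_X)$ of
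$\OO_X$-modules of infinite rank. Their theorem says that for irrational
$\theta$ the functor $\bS$ is an equivalence from the derived category of
standard holomorphic bundles onto the full subcategory of stable objects of
$D^b(X)$.

The idea of our proof is to forget the holomorphic structure on the target
of a morphism. We show that for a standard bundle $E$ and any finitely
generated projective module $F$ the natural map
$$\Hom_A(E,F)\to R\Hom_X(\bS(E),F_X)$$
is an isomorphism. Morphisms from $E$ to a holomorphic bundle $F$ are
computed by two copies of the left-hand side, and morphisms from $\bS(E)$ to
$\bS(F)$ by two copies of the right-hand side. So $\bS$ is fully faithful.
The gain is that the displayed statement is additive in $F$, so it has to be
checked only for $F=A$. There the case $E=A$ is immediate. For the other $E$
the right-hand side is computed by a differential operator on Schwartz
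functions of two real variables, which a partial Fourier transform turns
into $d/dy\pm y$.

The proof in \cite{PS} first identifies the space of $A$-linear maps between
two basic modules with a basic module over a Morita equivalent torus. It
then establishes Serre duality, constructs irreducible actions of finite
Heisenberg groups on the spaces of morphisms in both categories, and checks
that the transform of a self-extension does not split. We need none of these
steps, and we never compute the morphisms between two standard bundles.
Polishchuk \cite{P} extended the equivalence to all holomorphic bundles,
using the theorem of \cite{PS} as an input. A different route, through a
deformed Poincar\'e bundle, was proposed by Block \cite{Bl} and completed by
Antweiler and Block \cite{AB}. It gives a far more general duality, valid in
all dimensions, and rests on a Grauert theorem for Fr\'echet dg-algebras.
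Besides textbook analysis and sheaf theory, we use only the projectivity of
the basic modules, which is part of the setting, and Atiyah's classification,
which enters only in the description of the image. The argument works for
all real $\theta$, so the other comparison theorem of \cite{PS} follows as
well (Corollary \ref{thetacor}).

Several ingredients are borrowed. The functor $\bS$ and its values on
standard bundles come from \cite[Section 3.3]{PS}. We recompute these values
in the form we need. Passing to Schwartz functions on the universal cover is
also the mechanism of Block's Poincar\'e module, and the harmonic oscillator
is a familiar tool for transforming bundles of constant curvature
(cf.\ \cite{HK}). The operator $J$ of Section \ref{homsec} is the short-time
Fourier transform, whose role for these modules is explained in \cite{L} and
\cite{LM}. For $E$ of positive degree, the degree zero part of our
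computation amounts to Bargmann's description \cite{Ba} of Schwartz
functions as entire functions. Formula (\ref{dualeq}) is the $A$-valued
inner product of Connes and Rieffel (\cite{C}, \cite{R}).

\section{Preliminaries}

\subsection{Holomorphic bundles}

We keep the conventions of \cite{PS}. Fix $\theta\in\R$ and $\tau\in\C$ with
$\Im(\tau)<0$, and write $\e(t)=\exp(2\pi it)$. The Fr\'echet algebra
$A=A_\theta$ consists of the series $\sum b_{p,q}U_1^pU_2^q$ with rapidly
decreasing coefficients, where $U_1U_2=\e(\theta)U_2U_1$. We write $\tr$ for
the coefficient $b_{0,0}$, and $\delta$ for the derivation that multiplies
$U_1^pU_2^q$ by $2\pi i(p\tau+q)$.

A {\it holomorphic bundle} is a finitely generated projective right
$A$-module $F$ with a $\C$-linear operator $\nb$ such that
$\nb(fb)=(\nb f)b+f\delta(b)$. As a direct summand of some $A^N$, such a
module is a Fr\'echet space, and $\nb$ and all $A$-linear maps are
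continuous.

\begin{defi}
The {\it standard} bundles $E^u_{n,m}$ are indexed by $u\in\C$ and coprime
integers $n,m$ with $n+m\theta>0$. The bundle $E^u_{1,0}$ is $A$ with
$\nb=\delta+2\pi iu$. For $m\neq0$ put $\mu=m/(n+m\theta)$. Then $E^u_{n,m}$
is the Schwartz space $\Sch(\R\times\Z/m\Z)$ with
\begin{gather*}
fU_1(x,\alpha)=f(x-1/\mu,\alpha-1),\qquad
fU_2(x,\alpha)=\e(x-\alpha n/m)f(x,\alpha),\\
\nb f=\partial f/\partial x+2\pi i(\tau\mu x+u)f.
\end{gather*}
\end{defi}

These modules are finitely generated and projective (\cite{C}, \cite{R}). By
the open mapping theorem their topology as projective modules is the
Schwartz topology.

Let $\xi$ be an odd variable of degree $1$. For holomorphic bundles $E$ and
$F$ put
$$\Hom^\bullet(E,F)=\Hom_A(E,F)\oplus\xi\Hom_A(E,F),$$
with the differential $\phi\mapsto\xi(\nb\phi-\phi\nb)$ and the evident
composition. The standard bundles and their formal shifts $E[j]$ form a
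dg-category $\CC^{st}(\theta,\tau)$. The derived category of standard
bundles is $H^0\CC^{st}(\theta,\tau)$.

\subsection{The transform}

Let $X=\C/(\Z+\tau\Z)$. We work in the derived category of all
$\OO_X$-modules in the classical topology, and write $\Hom_X$ for its
morphisms. As usual $D^b(X)$ is identified with the full subcategory of
complexes with bounded coherent cohomology. On $\C$ we use the real
coordinates given by $z=s+\tau t$, and we put
$\db=\partial_t-\tau\partial_s$. This is a nonzero multiple of
$\partial/\partial\bar z$.

For a finitely generated projective module $F$, the commuting operators
$$\rho_1f(z)=f(z+1)U_2,\qquad \rho_\tau f(z)=\e(-\theta z)f(z+\tau)U_1$$
act on $F$-valued functions of $z$. The invariant holomorphic functions form
a sheaf $F_X$ on $X$, and the invariant smooth functions form a sheaf
$F^\infty$. The Cauchy integral solves $\db f=h$ locally for functions with
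values in any Fr\'echet space. Hence $\db:F^\infty\to F^\infty$ is a fine
resolution of $F_X$.

If $F$ is a holomorphic bundle, then $d=\nb+2\pi iz$ commutes with $\rho_1$,
$\rho_\tau$ and $\db$. The transform of $F$ is the complex
$$\bS(F)=F_X\oplus\xi F_X\quad\text{with differential }\xi d.$$
We denote by $\eps_F:\bS(F)\to F_X$ the projection onto the term of degree
$0$.

The elements $\phi$ and $\xi\phi$ of $\Hom^\bullet(E,F)$ map $\bS(E)$ to
$\bS(F)$ pointwise in $z$, and $d\phi-\phi d=\nb\phi-\phi\nb$. So $\bS$ is a
dg-functor, which we extend to shifts. The induced functor on
$H^0\CC^{st}(\theta,\tau)$ is the one in \cite[Theorem 3.8]{PS}. Indeed, in
degree $1$ that functor is defined through the extension $F\oplus E$ with
holomorphic structure
$\left(\begin{smallmatrix}\nb&\phi\\0&\nb\end{smallmatrix}\right)$. The
transform of this extension is the cone of $\xi\phi:\bS(E)[-1]\to\bS(F)$.

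\subsection{Two classical facts}\label{classec}

An object of $D^b(X)$ is called {\it stable} if all its endomorphisms are
scalars. On a smooth curve every object is the sum of its shifted cohomology
sheaves, and every coherent sheaf is the sum of a torsion sheaf and a vector
bundle. So the stable objects are the shifts of the structure sheaves
$\OO_x$ of points and of the {\it simple} bundles, that is, the bundles with
only scalar endomorphisms. We use the following theorem of Atiyah
\cite[Part II]{A}: {\it a simple bundle on $X$ has coprime rank and degree,
and two simple bundles of the same rank and degree differ by tensoring with
a line bundle of degree zero.}

The second fact concerns the harmonic oscillator.

\begin{lem}\label{osclem}
Let $a=d/dx+bx+c$, where $b,c\in\C$ and $\Re(b)\neq0$. Put $k=0$ if
$\Re(b)>0$ and $k=1$ if $\Re(b)<0$. Then the complex
$a:\Sch(\R)\to\Sch(\R)$, placed in degrees $0$ and $1$, is the topological
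direct sum of a line $\C g$ in degree $k$ and a complex whose differential
is a topological isomorphism.
\end{lem}

\begin{proof}
Conjugate by $\exp(i\Im(b)x^2/2+i\Im(c)x)$ and make a real affine change of
variable. This turns $a$ into a multiple of $d/dx+x$ if $k=0$, and of
$d/dx-x$ if $k=1$. The Hermite functions $h_0,h_1,\dots$ identify $\Sch(\R)$
with the space of rapidly decreasing sequences \cite[Appendix to V.3]{RS},
and
$$(d/dx+x)h_j=\sqrt{2j}\,h_{j-1},\qquad (d/dx-x)h_j=-\sqrt{2j+2}\,h_{j+1}.$$
In both cases we take the function $g$ that corresponds to $h_0$.
\end{proof}

Being continuous, this splitting persists when the functions depend on
further variables, either smoothly or as Schwartz functions. The cohomology
of $a$ then lies in degree $k$, and each class has a unique representative
that is the product of $g$ with a function of the other variables.

\section{Transforms of standard bundles}

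\subsection{A change of gauge}\label{gaugesec}

Let $E=E^u_{n,m}$ with $m\neq0$. The holomorphic structure of $E$ is the
operator $a=d/dx+2\pi i(\tau\mu x+u)$ acting in the variable $x$. Since
$\Im(\tau)<0$, Lemma \ref{osclem} applies, with $k=0$ for $m>0$ and $k=1$
for $m<0$. We fix the function $g$ that it provides.

Let $V=V^u_{n,m}$ be the vector bundle on $X$ whose sections are the
holomorphic functions $v(z,\alpha)$, $\alpha\in\Z/m\Z$, invariant under the
commuting operators
\begin{align*}
\sigma_1v(z,\alpha)&=\e(-\alpha n/m)\,v(z+1,\alpha),\\
\sigma_\tau v(z,\alpha)&=\e\bigl(nz/m+(u+\tau/2)/\mu\bigr)\,v(z+\tau,\alpha-1).
\end{align*}
The same formulas define $\sigma_1$ and $\sigma_\tau$ on $E$-valued
functions of $z$, with $x$ as a parameter. Put
$$W(z)f(x,\alpha)=\chi(t)\e(-sx)f(x+t/\mu,\alpha),\qquad
\chi(t)=\e\bigl((\tau t^2/2+ut)/\mu\bigr).$$
The operators $W(z)$ on $E$ and their inverses depend smoothly on $z$. So
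they define an automorphism $W$ of the sheaf of smooth $E$-valued functions
on $\C$.

\begin{lem}\label{gaugelem}
One has
$$\rho_1W=W\sigma_1,\quad \rho_\tau W=W\sigma_\tau,\quad dW=Wa,\quad
(\db-d/\mu)W=W\db.$$
\end{lem}

\begin{proof}
In the first identity the factor $\e(x)$ in $U_2$ cancels the change of
$\e(-sx)$. In the second, the shift of $x$ in $U_1$ cancels the change of
$t/\mu$. Since $1/\mu=\theta+n/m$, the scalar that remains is
$$\e(-\theta z+s/\mu)\,\chi(t+1)/\chi(t)=\e\bigl(nz/m+(u+\tau/2)/\mu\bigr).$$
Now let $f\in E$ be independent of $z$, and put $y=x+t/\mu$. Differentiation
shows that $d(Wf)$ and $\mu\db(Wf)$ are both equal to
$$\chi(t)\e(-sx)\bigl[f'(y,\alpha)+2\pi i(\tau\mu y+u)f(y,\alpha)\bigr].$$
Thus
\begin{equation}\label{Weq}
d(Wf)=\mu\db(Wf)=W(af).
\end{equation}
The last two identities follow from this and the Leibniz rule.
\end{proof}

In particular, $W$ identifies $E^\infty$ with the sheaf of smooth sections
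of $V$ with coefficients in $\Sch(\R)$. We obtain an $\OO_X$-linear map
$$\gamma:V\to E^\infty,\qquad \gamma(v)=W(gv).$$

\subsection{Images of standard bundles}

\begin{prop}\label{imageprop}
(a) For $E=E^u_{n,m}$ with $m\ne0$ there is an isomorphism
$\bS(E)\simeq V[-k]$ under which $\eps_E\in\Hom_X(V[-k],E_X)$ is represented
by the Dolbeault cocycle $\mu^{-k}\gamma$ of degree $k$.

\noindent
(b) For $m\neq0$ the bundles $V^u_{n,m}$, $u\in\C$, are up to isomorphism
exactly the simple bundles of slope $-n/m$.

\noindent
(c) The complex $\bS(E^u_{1,0})$ is acyclic away from the image of $-u$ in
$X$. Near $z=-u$ the inclusion of its subcomplex $2\pi i(z+u):\OO\to\OO$ of
scalar-valued functions is a quasi-isomorphism. Hence
$\bS(E^u_{1,0})\simeq\OO_{-u}[-1]$.
\end{prop}

\begin{proof}
(a) Let $\eta$ be a second odd variable of degree $1$. The Dolbeault
resolution of $\bS(E)$ is $K=E^\infty\otimes\bigwedge(\xi,\eta)$ with the
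differential $\xi d+\eta\db$, and $\eps_E$ is induced by setting $\xi=0$.
Put $\xi'=\xi+\eta/\mu$. Then
$$\xi d+\eta\db=\xi'd+\eta(\db-d/\mu),$$
and by Lemma \ref{gaugelem} conjugation by $W$ turns this into
$\xi'a+\eta\db$. So Lemma \ref{osclem} splits $K$ into a contractible
complex and the Dolbeault complex of $V$ multiplied by $(\xi')^kg$.
Therefore $v\mapsto(\xi')^k\gamma(v)$ is a quasi-isomorphism $V[-k]\to K$.
Setting $\xi=0$ gives $(\eta/\mu)^k\gamma$.

\noindent
(b) The rank of $V$ is $|m|$. Put $N=|m|n/m$. A meromorphic section $w$ of
$\det V$ satisfies $w(z+1)=c\,w(z)$ and $w(z-\tau)=c'\e(Nz)w(z)$ with
constants $c$ and $c'$. Since $\Im(-\tau)>0$, the argument principle gives
$\deg V=-N$. So the slope is $-n/m$.

An endomorphism of $V$ is an entire matrix function of $z$. Translations by
$1$ and $\tau$ conjugate it by two unitary matrices, namely
$\operatorname{diag}(\e(\alpha n/m))$ and a cyclic shift. It is therefore
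bounded, hence constant, and it commutes with both matrices. The diagonal
entries of the first matrix are distinct, so the endomorphism is a scalar.

Finally, $V^u_{n,m}$ is the tensor product of $V^0_{n,m}$ with the line
bundle given by the constant multipliers $1$ and $\e(u/\mu)$. Every line
bundle of degree zero has this form. Atiyah's theorem now gives the claim.

\noindent
(c) The operator $d$ multiplies the coefficient of $U_1^pU_2^q$ by
$2\pi i(z+u+p\tau+q)$. Near a point outside $-u+\Z+\tau\Z$ these factors are
uniformly bounded away from zero, so $d$ is invertible there. Near $z=-u$
the same holds for all the factors except the one with $p=q=0$.
\end{proof}

\section{Derived categories}

\subsection{Morphisms into $F_X$}\label{homsec}

\begin{prop}\label{keyprop}
Let $E$ be a standard bundle and $F$ a finitely generated projective module.
Then the map
$$\Hom_A(E,F)\to\Hom_X(\bS(E),F_X),\qquad\phi\mapsto\phi\circ\eps_E,$$
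is bijective, and $\Hom_X(\bS(E),F_X[i])=0$ for $i\neq0$.
\end{prop}

\begin{proof}
The map is natural in $F$ and all the groups are additive in $F$. Since $F$
is a direct summand of some $A^N$, we may take $F=A$.

Suppose first that $E=E^u_{1,0}$. By Proposition \ref{imageprop}(c) the
complex $R\mathcal{H}om(\bS(E),A_X)$ is supported at the point $-u$. Its
stalk there is given by multiplication by $z+u$ on germs of holomorphic
$A$-valued functions, in degrees $-1$ and $0$. This map is injective, and
evaluation at $-u$ identifies its cokernel with $A$. The class of
$\phi\circ\eps_E$ is $\phi(1)$, which proves the claim.

Now let $m\neq0$, and use the notation of Section \ref{gaugesec}. Let
$\Gamma$ be the space of $\OO_X$-linear maps $V\to A^\infty$. By Proposition
\ref{imageprop}(a), the group $\Hom_X(\bS(E),A_X[i])$ is the cohomology of
$\db:\Gamma\to\Gamma$ in degree $i+k$, and $\phi\circ\eps_E$ is the class of
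$\mu^{-k}\phi\circ\gamma$. We compute this cohomology in three steps.

\smallskip\noindent
{\it Step 1: unfolding.} Let $(\one_\alpha)$ be the standard basis of
functions on $\Z/m\Z$. An element $h\in\Gamma$ is determined by the images
$h_\alpha:\C\to A$ of the $\one_\alpha$. These are arbitrary smooth
functions satisfying
\begin{align*}
h_\alpha(z+1)U_2&=\e(-\alpha n/m)\,h_\alpha(z),\\
h_\alpha(z+\tau)U_1&=\e\bigl((z+u+\tau/2)/\mu\bigr)\,h_{\alpha+1}(z).
\end{align*}
Put $\kappa(s,t,\alpha)=\chi(t)^{-1}\tr h_\alpha(z)$. Iterating the two
equations and comparing coefficients, we get
\begin{equation}\label{unfoldeq}
h_\alpha(z)=\chi(t)\sum_{p,q\in\Z}
\e\Bigl(\frac{q\alpha n}{m}-\frac{p(s+q)}{\mu}\Bigr)
\kappa(s+q,t+p,\alpha-p)\,U_1^pU_2^q.
\end{equation}
Conversely, for any $\kappa$ this series satisfies the two equations
coefficient by coefficient. It defines a smooth $A$-valued function exactly
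when every derivative of its coefficients decreases rapidly in $(p,q)$,
locally uniformly in $(s,t)$. The exponential factor has modulus one, and
its derivatives grow polynomially in $p$. So the condition is that $\kappa$
be a Schwartz function, and $h\mapsto\kappa$ is an isomorphism
$\Gamma\simeq\Sch(\R^2\times\Z/m\Z)$.

\smallskip\noindent
{\it Step 2: separation of variables.} Define
$$J:\Sch(\R\times\Z/m\Z\times\R)\to\Sch(\R^2\times\Z/m\Z),\quad
J\psi(s,t,\alpha)=\int_\R\e(-sx)\,\psi(x,\alpha,x+t/\mu)\,dx.$$
This is an invertible linear change of variables followed by the Fourier
transform in $x$. Hence $J$ is an isomorphism, and it extends to an
isomorphism of the spaces of tempered distributions. For a tempered
distribution $\ell$ on $\R\times\Z/m\Z$, regarded as a functional on $E$,
and for $f\in\Sch(\R)$ we have
\begin{equation}\label{Jeq}
J(\ell\otimes f)(s,t,\alpha)=\chi(t)^{-1}\ell\bigl(W(z)(f\one_\alpha)\bigr).
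\end{equation}
For Schwartz $\ell$ this is the definition of $J$, and the general case
follows by continuity.

In terms of $\kappa$ the differential of $\Gamma$ is $\chi^{-1}\db\chi$, a
differential operator with polynomial coefficients. By (\ref{Weq}) and
(\ref{Jeq}) it sends $J(\ell\otimes f)$ to $\mu^{-1}J(\ell\otimes af)$.
Products of Schwartz functions span a dense subspace, so $J$ identifies this
differential with $\mu^{-1}a$ acting in the last variable. By Lemma
\ref{osclem} the cohomology lies in degree $k$, which is the required
vanishing. Moreover, each class has a unique representative of the form
$J(\ell\otimes g)$ with $\ell\in\Sch(\R\times\Z/m\Z)$.

\smallskip\noindent
{\it Step 3: the dual module.} For $\phi\in\Hom_A(E,A)$ the functional
$\ell=\tr\circ\phi$ is a tempered distribution. By (\ref{Jeq}) the element
$\phi\circ\gamma\in\Gamma$ has $\kappa=J(\ell\otimes g)$. This is a Schwartz
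function by Step 1, so $\ell\otimes g$, and hence $\ell$, is a Schwartz
function. It remains to see that $\phi\mapsto\ell$ is a bijection onto
$\Sch(\R\times\Z/m\Z)$.

It is injective because $A$-linearity forces
\begin{equation}\label{dualeq}
\phi(f)=\sum_{p,q\in\Z}\ell(fU_2^{-q}U_1^{-p})\,U_1^pU_2^q .
\end{equation}
Conversely, let $\ell$ be a Schwartz function. Then
$\ell(fU_2^{-q}U_1^{-p})$ is the sum over $\alpha$ of the values
$J\bigl(\ell\otimes f(\cdot,\alpha+p)\bigr)(q,p,\alpha)$, each multiplied by
a number of modulus one. So (\ref{dualeq}) defines a continuous map
$\phi:E\to A$ with $\tr\circ\phi=\ell$. Reindexing the sum shows that $\phi$
commutes with $U_1$ and $U_2$. Hence it is $A$-linear.
\end{proof}

\subsection{The equivalence}

\begin{thm}\label{mainthm}
(a) For every standard bundle $E$, every holomorphic bundle $F$ and every
$i\in\Z$, the functor $\bS$ induces an isomorphism
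$$H^i\Hom^\bullet(E,F)\to\Hom_X(\bS(E),\bS(F)[i]).$$

\noindent
(b) If $\theta$ is irrational, then $\bS$ is an equivalence from
$H^0\CC^{st}(\theta,\tau)$ onto the full subcategory of stable objects of
$D^b(X)$. If $\theta$ is rational, the same holds once the shifts of bundles
of slope $\theta$ are omitted.
\end{thm}

\begin{proof}
(a) Apply $\Hom_X(\bS(E),-)$ to the exact triangle
$$\bS(F)\xrightarrow{\ \eps_F\ }F_X\xrightarrow{\ d\ }F_X\longrightarrow
\bS(F)[1].$$
The chain map $d\circ\eps_E:\bS(E)\to E_X$ is null-homotopic, the identity
of $E_X$ being a homotopy. So in the derived category
$$d\circ\phi\circ\eps_E=(\nb\phi-\phi\nb)\circ\eps_E
\qquad\text{for }\phi\in\Hom_A(E,F).$$
By Proposition \ref{keyprop}, the groups $\Hom_X(\bS(E),\bS(F)[i])$ vanish
for $i\neq0,1$, and the long exact sequence becomes
\begin{multline*}
0\to\Hom_X(\bS(E),\bS(F))\to\Hom_A(E,F)
\xrightarrow{\ \phi\mapsto\nb\phi-\phi\nb\ }\Hom_A(E,F)\\
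\to\Hom_X(\bS(E),\bS(F)[1])\to0.
\end{multline*}
If $\nb\phi=\phi\nb$, then the first map sends $\bS(\phi)$ to $\phi$,
because $\eps_F\circ\bS(\phi)=\phi\circ\eps_E$. The last map sends $\phi$ to
$\phi\circ\eps_E$ followed by the inclusion of the term $\xi F_X$, which up
to sign is $\bS(\xi\phi)$. This proves (a).

\noindent
(b) The functor is fully faithful by (a). A rational number can be written
as $-n/m$ with $n,m$ coprime and $n+m\theta>0$ if and only if it differs
from $\theta$. So by Proposition \ref{imageprop} the essential image
consists of the shifts of all the sheaves $\OO_x$ and of all the simple
bundles of slope different from $\theta$. By Section \ref{classec} these are
the objects in the statement.
\end{proof}

The comparison of different values of $\theta$, obtained in
\cite[Theorem 3.4]{PS} from the structure constants of products of theta
vectors, is now immediate.

\begin{cor}\label{thetacor}
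Let $\theta,\theta'\in\R$. The full subcategory of
$H^0\CC^{st}(\theta,\tau)$ on the objects $E^u_{n,m}[j]$ with
$n+m\theta'\neq0$ is equivalent, compatibly with shifts, to the full
subcategory of $H^0\CC^{st}(\theta',\tau)$ on the objects with
$n+m\theta\neq0$.
\end{cor}

\begin{proof}
Both are equivalent to the category of stable objects of $D^b(X)$ other than
the shifts of bundles of slope $\theta$ or $\theta'$.
\end{proof}

\begin{rem}
By the five lemma, Theorem \ref{mainthm}(a) also holds when $E$ is a
successive extension of standard bundles. For irrational $\theta$ every
holomorphic bundle is such an extension. This is the main theorem of
\cite{P}, which we have neither used nor reproved.
\end{rem}

\end{document}
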